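\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{property}[theorem]{Property}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{A Littlewood--Richardson vanishing rule for Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haglund has conjectured that the Schur coefficients of $J_\mu[X;q,q^k]/(1-q)^{|\mu|}$ lie in $\mathbb N[q]$. We build operators on modules of the affine Hecke algebra whose traces are these coefficients. Each trace is shown to localize on a space whose dimension is a Littlewood--Richardson number. It follows that $s_\lambda$ can occur in $J_\mu[X;q,q^k]$ only if it occurs in the product of the $k$ Schur functions obtained by sorting the columns of $\mu$ modulo $k$. A rule of the same kind holds on every curve $q^b=t^a$, and for Jack polynomials at every positive rational parameter. The positivity itself is not proved.
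\end{abstract}

\maketitle

\section{Introduction}

The integral form Macdonald polynomials $J_\mu[X;q,t]$ have Schur coefficients in $\mathbb Z[q,t]$, and these involve both signs. Haglund has conjectured (see \cite{Y1,Y2}) that for every positive integer $k$,
\begin{equation}\label{hag}
(1-q)^{-|\mu|}\,\langle J_\mu[X;q,q^k],s_\lambda\rangle\in\mathbb N[q].
\end{equation}
The Jack limit of this statement is refined in \cite{AHW} and generalized in \cite{AH}. Many of the coefficients in \eqref{hag} are zero, and a positive rule would have to account for these zeros. They have been located for special shapes, where Yoo \cite{Y1,Y2} found explicit formulas. Anshelevich and Huang \cite{AH} determined them in the Jack case, for every positive parameter, when $\lambda$ is a hook. For general shapes, He \cite{He} used the symplectic forms over a finite field to obtain positivity at odd prime powers $q$, and a vanishing condition of Littlewood--Richardson type. His method is confined to $k=2$.

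We prove a vanishing rule for all shapes and all $k$. If $\mu^{(r)}$ is the partition formed by the columns $r,r+k,r+2k,\dots$ of $\mu$, the rule reads
\begin{equation}\label{intro}
\langle s_{\mu^{(1)}}\cdots s_{\mu^{(k)}},s_\lambda\rangle=0
\quad\Longrightarrow\quad
\langle J_\mu[X;q,q^k],s_\lambda\rangle=0 .
\end{equation}
More precisely, the coefficient on the right is the trace of an explicit operator on a space whose dimension is the number on the left. The same holds on each curve $q^b=t^a$, with skew Schur functions in place of the $s_{\mu^{(r)}}$. This falls short of settling Haglund's conjecture. We do not show that the trace is positive, and we obtain the converse of \eqref{intro} only in special cases.

Section two fixes notation and recalls the formula of Haglund, Haiman and Loehr. In the third section we define creation operators $B_j$, each of which adds a column to a module of the affine Hecke algebra. They give an endomorphism $A$ that is nilpotent modulo a submodule indexed by a skew diagram. The fourth section computes the trace of $A$ as a sum over fillings and identifies it with $J_\mu$. The vanishing rule and its consequences appear in the fifth section.

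\section{Definitions}

We follow \cite{Ma} for symmetric functions, and $\langle\ ,\ \rangle$ is the scalar product for which the Schur functions are orthonormal. The cell $(i,j)$ of a diagram lies in row $i$, counted from the top, and column $j$. Throughout, $\mu$ is a partition of $n$ with $m=\mu_1$ columns, of lengths $\kappa_1\ge\dots\ge\kappa_m$, and $\kappa_{m+1}=0$.

A filling $\sigma$ of $\mu$ by positive integers is \emph{non-attacking} if the entries of each column are distinct and $\sigma(i,j-1)\ne\sigma(i',j)$ whenever $i<i'$. For a cell $u=(i,j)$ with $j\ge2$, put
\begin{equation}\label{Z}
Z_u=q^{\mu_i-j+1}t^{\kappa_j-i},\qquad
w_u(\sigma)=
\begin{cases}
1-tZ_u&\text{if }\sigma(i,j)=\sigma(i,j-1),\\
1-t&\text{if }\sigma(i,j)<\sigma(i,j-1),\\
(1-t)Z_u&\text{if }\sigma(i,j)>\sigma(i,j-1).
\end{cases}
\end{equation}
Let $c(\sigma)$ be the number of triples $(i,i',j)$ with $i<i'$ and $\sigma(i,j)<\sigma(i',j)$, minus the number of triples with $i<i'$ and $\sigma(i,j-1)<\sigma(i',j)$. In this orientation, the formula of Haglund, Haiman and Loehr \cite[Section 8]{HHL} is
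\begin{equation}\label{HHL}
J_\mu[X;q,t]=(1-t)^{\kappa_1}\sum_{\sigma\ \text{non-attacking}}x^\sigma\,t^{c(\sigma)}\prod_{u=(i,j),\ j\ge2}w_u(\sigma).
\end{equation}

Now fix coprime positive integers $a$ and $b$.

\begin{definition}\label{defD}
For $1\le r\le b$, let $D_r$ be the skew diagram obtained by placing the columns $r,r+b,r+2b,\dots$ of $\mu$ side by side, the top of each being $a-1$ rows above the top of the previous one. We set
\begin{equation}
S^{a,b}_\mu=s_{D_1}s_{D_2}\cdots s_{D_b}.
\end{equation}
\end{definition}

Thus the cell $(i,r+bh)$ of $\mu$ is placed in row $i-(a-1)h$ and column $h$ of $D_r$, up to a translation. When $a=1$ and $b=k$, the diagram $D_r$ is the partition $\mu^{(r)}$ of the introduction.

\smallskip
\noindent{\it Example:} For $\mu=(4,4)$ we have $S^{1,2}_\mu=s_{22}^2$. For $\mu=(3,2,1)$ we have $S_\mu^{2,1}=(s_{221}+s_{2111})\,s_1$.

\smallskip
In Sections 3 and 4 we work over $\mathbb C$, with
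\begin{equation}
q=v^a,\qquad t=v^b,\qquad 0<v<1 .
\end{equation}

\section{Algebraic Side}

\subsection{Background}
The affine Hecke algebra $\widehat H_n$ is generated by $T_1,\dots,T_{n-1}$ and commuting invertible elements $X_1,\dots,X_n$. The $T_i$ satisfy the braid relations, and
\begin{equation}\label{rel}
(T_i-t)(T_i+1)=0,\qquad T_iX_iT_i=tX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
\end{equation}
The subalgebra $H_n$ generated by the $T_i$ is semisimple. Its irreducible modules are denoted $S^\lambda$, with $T_i=t$ on $S^{(n)}$. We write $\ch M=\sum_\lambda\dim\Hom_{H_n}(S^\lambda,M)\,s_\lambda$.

All modules are finite dimensional. A \emph{word} of an $\widehat H_n$-module is a joint eigenvalue of $(X_1,\dots,X_n)$, and its multiplicity is the dimension of the generalized eigenspace. We let $M^+$ be the module $M$ with every $X_i$ multiplied by $q^{-1}$. Note that $M^+=M$ as $H_n$-modules.

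The module induced from $M\boxtimes N$ is written $M\times N$. This product is associative and exact in each factor, and on restriction it becomes the induction product for the algebras $H_n$. We need three known facts. For the first two see \cite{GV,Va}. The third is due to Cherednik \cite{Ch} and Ram \cite{Ra}.

\begin{enumerate}
\item[(F1)] The words of $M\times N$, with multiplicity, are the shuffles of a word of $M$ with a word of $N$.
\item[(F2)] For any module $L$, $\Hom(L,M\times N)\cong\Hom(L,N\boxtimes M)$, where on the right $L$ is restricted to the corresponding parabolic subalgebra.
\item[(F3)] Let $E$ be a disjoint union of skew diagrams $E_r$. Give the cell $(i,j)$ of $E_r$ the weight $c_rt^{j-i}$, where $c_r/c_{r'}\notin t^{\mathbb Z}$ for $r\neq r'$. There is an irreducible module $C(E)$ with a basis $v_S$ indexed by the standard tableaux of $E$. Each $v_S$ is a joint eigenvector, whose word lists the weights of the cells containing $1,2,\dots$. The vector $T_iv_S$ lies in the span of $v_S$ and $v_{s_iS}$, the latter being omitted if $s_iS$ is not standard. It equals $-v_S$ if $i$ and $i+1$ share a column. Finally, $\ch C(E)=\prod_rs_{E_r}$.
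\end{enumerate}

\subsection{Creation operators}
Write $[c]$ for the one-dimensional module of $\widehat H_1$ with $X_1=c$. Write $\Delta(d,\kappa)$ for the one-dimensional module of $\widehat H_\kappa$ with all $T_i=-1$ and word $(d,d/t,\dots,d/t^{\kappa-1})$. A product of one-dimensional modules has a canonical generator. The next lemma is a case of the usual intertwining operators, put in the form that we need.

\begin{lemma}\label{cross}
Let $\Delta=\Delta(d,\kappa)$ with $\kappa\geq1$, and let $c\ne d$. There is a homomorphism $L:[c]\times\Delta\to\Delta\times[c]$ sending the generator to
\begin{equation}\label{L}
\Bigl(t^\kappa\,T_1^{-1}T_2^{-1}\cdots T_\kappa^{-1}-\frac dc\;T_1T_2\cdots T_\kappa\Bigr)g,
\end{equation}
where $g$ is the generator of $\Delta\times[c]$.
\end{lemma}

\begin{proof}
Let $U$ be the space of vectors of $\Delta\times[c]$ on which $T_2,\dots,T_\kappa$ act by $-1$. It is stable under $X_1$, and its dimension is $\langle e_\kappa e_1,e_1e_\kappa\rangle=2$.

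By (F1), $X_1$ has eigenvalues $c$ and $d$ on $\Delta\times[c]$, and $c$ is simple. The $c$-eigenline $\ell$ is stable under $T_2,\dots,T_\kappa$ and all the $X_i$, and its word is $(c,d,d/t,\dots)$. The second relation in \eqref{rel} then gives $T_i^2=1$ on $\ell$, so that $T_i=-1$ there for $2\le i\le\kappa$. Hence $\ell\cong[c]\boxtimes\Delta$ and $\ell\subset U$. It follows that $(X_1-d)U=\ell$.

Put $\tau=T_1\cdots T_\kappa$. Since $T_i\tau=\tau T_{i-1}$ for $2\le i\le\kappa$, we have $\tau g\in U$. Iterating \eqref{rel} gives $X_1\tau=t^\kappa T_1^{-1}\cdots T_\kappa^{-1}X_{\kappa+1}$, and $X_{\kappa+1}g=cg$. Therefore \eqref{L} equals $c^{-1}(X_1-d)\tau g$, which lies in $\ell$. Frobenius reciprocity produces $L$.
\end{proof}

Give every cell $(i,j)$ of the plane the weight $q^{-j}t^i$. We attach to $\mu$ the modules
\begin{equation}
\Delta_j=\Delta(q^{-j}t^{\kappa_j},\kappa_j),\qquad
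p_i=[\,q^{-\mu_i-1}t^i\,].
\end{equation}
The word of $\Delta_j$ reads column $j$ from bottom to top, and $p_i$ carries the weight of the cell just to the right of row $i$. Set
\begin{equation}
I_j=\Delta_j\times\Delta_{j+1}\times\dots\times\Delta_m,\qquad
P_j=p_{\kappa_j}\times\dots\times p_2\times p_1 .
\end{equation}
Empty products, such as $I_{m+1}$, $P_{m+1}$ and $\Delta_{m+1}$, stand for the unit of $\times$.

For $1\le j\le m$ we define a homomorphism
\begin{equation}
R_j:P_j\times\Delta_{j+1}\longrightarrow\Delta_j^+\times P_{j+1}
\end{equation}
in two steps. First we use Lemma \ref{cross} to move $p_1,p_2,\dots,p_{\kappa_{j+1}}$, in this order, across $\Delta_{j+1}$. When $p_i$ is moved, the ratio $d/c$ is
\begin{equation}\label{ratio}
q^{\mu_i-j}t^{\kappa_{j+1}-i}=Z_{(i,j+1)}<1,
\end{equation}
so the lemma applies. The remaining $p_i$ have $\kappa_{j+1}<i\le\kappa_j$, that is, $\mu_i=j$. The words of $p_{\kappa_j},\dots,p_{\kappa_{j+1}+1},\Delta_{j+1}$ therefore concatenate to the word of $\Delta_j^+$. The second step is the homomorphism
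\[
p_{\kappa_j}\times\dots\times p_{\kappa_{j+1}+1}\times\Delta_{j+1}\longrightarrow\Delta_j^+
\]
that sends generator to generator.

\begin{definition}
The creation operators $B_j:P_j\times I_{j+1}\to I_j^+$ are given by $B_m=R_m$ and
\begin{equation}
B_j=(1\times B_{j+1})\circ(R_j\times1).
\end{equation}
Let $\iota:\Delta_1\to P_1$ be the $H_{\kappa_1}$-linear map taking the generator to
\begin{equation}\label{iota}
\sum_{w\in\mathfrak S_{\kappa_1}}(-1)^{\ell(w)}t^{\binom{\kappa_1}2-\ell(w)}\,T_w\,g,
\end{equation}
where $g$ is the generator of $P_1$. We define
\begin{equation}
A=B_1\circ(\iota\times1)\in\operatorname{End}_{H_n}(I_1).
\end{equation}
\end{definition}

The operators $B_j$ respect the action of the $X_i$, but $\iota$ and $A$ need not. In the definition of $A$ we have used that $I_1^+=I_1$ as $H_n$-modules.

\smallskip
\noindent{\it Example:} For $\mu=(2)$, the module $I_1$ is $H_2$ and $A$ is multiplication by $tT_1^{-1}-qT_1$. It acts by $1-qt$ on $S^{(2)}$ and by $q-t$ on $S^{(1,1)}$.

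\subsection{A small submodule}
Let $\mu_{\ge j}$ be the diagram formed by the columns $j,\dots,m$ of $\mu$, left in their positions. A \emph{peeling} of $\mu_{\ge j}$ is an order in which its cells can be removed one at a time, always leaving a Young diagram. Its word is the sequence of weights of the removed cells. The \emph{column peeling} removes the columns from right to left, each from bottom to top.

\begin{lemma}\label{one}
The word of any peeling of $\mu_{\ge j}$ has multiplicity one in $I_j$.
\end{lemma}

\begin{proof}
By (F1), the multiplicity is the number of ways to obtain the word by shuffling the words of the columns. The peeling is one such way. Suppose that a second agrees with it for some number of steps. The remaining cells form a Young diagram, with column lengths $h_j\ge h_{j+1}\ge\cdots$. The available letters are the numbers $q^{-l}t^{h_l}$ with $h_l>0$. They increase strictly with $l$, since $0<q,t<1$. The next step is thus forced.
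\end{proof}

\begin{lemma}\label{sub}
The module $I_j$ has an irreducible submodule $C_j$ in which the word of every peeling of $\mu_{\ge j}$ occurs. Moreover, $\ch C_1=S^{a,b}_\mu$.
\end{lemma}

\begin{proof}
Let $E_r$ be the part of $D_r$ coming from $\mu_{\ge j}$, rotated by a half turn. Since $q^b=t^a$, the cell $(i,r+bh)$ of $\mu$ has weight $q^{-r}t^{i-ah}$. After the rotation, its column index minus its row index is $i-ah$, up to a constant depending only on $r$. Also $q^{r-r'}\notin t^{\mathbb Z}$ for distinct $r,r'\in\{1,\dots,b\}$, because $a$ and $b$ are coprime. Our weights are therefore of the form required in (F3), and we obtain an irreducible module $C=C(E)$.

In the diagrams $D_r$, the cell below $(i,l)$ is $(i+1,l)$, and the cell to its right is $(i+a-1,l+b)$. When these cells are present, any peeling removes them before $(i,l)$. Every peeling is thus a standard tableau of $E$, and its word occurs in $C$.

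Let $S$ be the column peeling. If $i$ and $i+1$ lie in the same column of $S$, then $T_iv_S=-v_S$. Further, $v_S$ does not appear in $T_iv_{S'}$ for $S'\ne S$, since $s_iS$ is not standard. Taking the coefficient of $v_S$ is therefore a nonzero homomorphism from $C$ to $\Delta_m\boxtimes\dots\boxtimes\Delta_j$. By (F2) there is a nonzero map $C\to I_j$, and it is injective because $C$ is irreducible. We let $C_j$ be its image. The last claim follows from (F3), as a half turn does not change a skew Schur function.
\end{proof}

By the two lemmas, every eigenvector of $I_j$ whose word is that of a peeling lies in $C_j$. We set $C_{m+1}=I_{m+1}$.

\begin{property}\label{key}
For $1\le j\le m$ we have
\begin{equation}
C_j\subset\Delta_j\times C_{j+1}\qquad\text{and}\qquad B_j(P_j\times C_{j+1})\subset C_j^+ .
\end{equation}
\end{property}

\begin{proof}
The word of the column peeling of $\mu_{\ge j}$ is a word of $C_{j+1}$ followed by the word of $\Delta_j$. By (F1) it occurs in the submodule $\Delta_j\times C_{j+1}$ of $I_j$. By Lemma \ref{one}, this submodule meets $C_j$ nontrivially. Hence it contains $C_j$.

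Let $y\in C_{j+1}$ be an eigenvector for the column peeling of $\mu_{\ge j+1}$, and let $g$ be the generator of $P_j$. Since $C_{j+1}$ is irreducible, $g\otimes y$ generates $P_j\times C_{j+1}$. Its word lists the weights of the cells $(i,\mu_i+1)$ for $i=\kappa_j,\dots,1$, followed by the word of $y$.

Now translate $\mu_{\ge j}$ one step to the right, which multiplies all weights by $q^{-1}$. The cells $(i,\mu_i+1)$ are the last cells of the rows of the translated diagram. Removing them from bottom to top leaves a Young diagram at each step, and finally leaves $\mu_{\ge j+1}$. The word of $g\otimes y$ is thus the word of a peeling of the translated diagram. Since $B_j$ commutes with the $X_i$, we conclude that $B_j(g\otimes y)\in C_j^+$.
\end{proof}

\begin{proposition}\label{nil}
The operator $A$ preserves $C_1$, and $A^m(I_1)\subset C_1$.
\end{proposition}

\begin{proof}
Let $N_j=\Delta_1\times\dots\times\Delta_j\times C_{j+1}$. The first part of Property \ref{key} gives
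\[
C_1=N_0\subset N_1\subset\dots\subset N_m=I_1 .
\]
For $j\ge1$, the map $\iota\times1$ sends $N_j$ into $P_1\times\Delta_2\times\dots\times\Delta_j\times C_{j+1}$. The maps $R_1,\dots,R_{j-1}$ do not involve the last factor, and they carry this space into
\[
\Delta_1^+\times\dots\times\Delta_{j-1}^+\times P_j\times C_{j+1}.
\]
What remains of $A$ is $1\times B_j$. The second part of Property \ref{key} now gives $A(N_j)\subset N_{j-1}$, and both claims follow.
\end{proof}

\section{Tableaux Side}

We now compute the trace of $A$. Trace formulas for Macdonald polynomials were given in \cite{CGW,BW}, and \eqref{HHL} was rewritten in terms of chromatic quasisymmetric functions in \cite{HW}. The calculation below is in the spirit of those works.

\subsection{Definition and background}
Let $V$ have basis $\epsilon_1,\dots,\epsilon_N$ with $N\ge n$, and let $x=\operatorname{diag}(x_1,\dots,x_N)$. The algebra $H_n$ acts on the right of $V^{\otimes n}$, with $T_i$ acting on the factors $i$ and $i+1$ by
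\begin{equation}\label{T}
(\epsilon_c\otimes\epsilon_d)\,T=
\begin{cases}
t\,\epsilon_c\otimes\epsilon_c&\text{if }c=d,\\
\epsilon_d\otimes\epsilon_c&\text{if }c>d,\\
t\,\epsilon_d\otimes\epsilon_c+(t-1)\,\epsilon_c\otimes\epsilon_d&\text{if }c<d.
\end{cases}
\end{equation}
Put $F(M)=V^{\otimes n}\otimes_{H_n}M$. The weight spaces of $V^{\otimes n}$ are the permutation modules of $H_n$, so $x$ has trace $s_\lambda(x)$ on $F(S^\lambda)$. If $A_\lambda$ is the operator induced by $A$ on $\Hom_{H_n}(S^\lambda,I_1)$, we therefore have
\begin{equation}\label{frob}
\tr\bigl(x\,F(A)\bigr)=\sum_\lambda\tr(A_\lambda)\,s_\lambda(x).
\end{equation}

The functor $F$ turns $\times$ into $\otimes$. By \eqref{T}, the image of $T+1$ in $V\otimes V$ is the space of symmetric tensors. Hence $F(\Delta(d,\kappa))$ is the ordinary exterior power $\Lambda^\kappa V$, and $F([c])=V$. A map sending a generator to $hg$, with $h\in H_n$, becomes right multiplication by $h$. In particular, the second step of $R_j$ becomes the wedge product.

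\subsection{Operators on fillings}

\begin{property}\label{split}
Let $c_1,\dots,c_{\kappa_1}$ be distinct. The coefficient of $\epsilon_{c_1}\otimes\dots\otimes\epsilon_{c_{\kappa_1}}$ in $F(\iota)(\epsilon_{c_1}\wedge\dots\wedge\epsilon_{c_{\kappa_1}})$ is $t^{\#\{i<i'\,:\,c_i>c_{i'}\}}$.
\end{property}

\begin{proof}
By \eqref{T}, each $T_w$ simply permutes a tensor with strictly decreasing indices. The result has $\binom{\kappa_1}{2}-\ell(w)$ inversions. The sign in \eqref{iota} is the sign needed to reorder the wedge product in the same way.
\end{proof}

\begin{property}\label{entry}
Let $L$ be as in Lemma \ref{cross}, and put $Z=d/c$. Let $\omega=\epsilon_{s_2}\wedge\dots\wedge\epsilon_{s_\kappa}$, where $y,s_2,\dots,s_\kappa$ are distinct. The part of $F(L)\bigl(\epsilon_p\otimes(\epsilon_y\wedge\omega)\bigr)$ whose last factor is $\epsilon_y$ equals
\begin{equation}
t^{\#\{l\,:\,s_l>y\}}\,(\epsilon_p\wedge\omega)\otimes\epsilon_y\cdot
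\begin{cases}
1-tZ&\text{if }y=p,\\
1-t&\text{if }y<p,\\
(1-t)Z&\text{if }y>p.
\end{cases}
\end{equation}
\end{property}

\begin{proof}
We apply the two products in \eqref{L} to $\epsilon_p\otimes\epsilon_y\otimes\epsilon_{s_2}\otimes\cdots\otimes\epsilon_{s_\kappa}$, using $tT^{-1}=T+1-t$. For the last factor to be $\epsilon_y$, the first operator must leave $\epsilon_p\otimes\epsilon_y$ in place, and every later operator must move $\epsilon_y$ one step to the right.

In the cases $y=p$, $y<p$ and $y>p$, the first step has coefficient $1$, $1-t$ and $0$ for $tT^{-1}$. For $T$ the coefficients are $t$, $0$ and $t-1$. For both operators, moving $\epsilon_y$ past $\epsilon_s$ contributes $t$ if $s>y$ and $1$ if $s<y$. Combining the two products as in \eqref{L} gives the result.
\end{proof}

\begin{theorem}\label{trace}
Let $e=\sum_{j\ge2}\binom{\kappa_j}2$. For every $\lambda$,
\begin{equation}
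\langle J_\mu[X;q,t],s_\lambda\rangle=(1-t)^{\kappa_1}\,t^{-e}\,\tr(A_\lambda).
\end{equation}
\end{theorem}

\begin{proof}
A basis of $F(I_1)$ is indexed by sequences of sets $(K_1,\dots,K_m)$ with $|K_j|=\kappa_j$. We expand the corresponding diagonal entry of $F(A)$ over all intermediate basis vectors. Let $\sigma(i,1)$ be the index carried by the factor $F(p_i)=V$ after $\iota$. For $2\le j\le\mu_i$, let $\sigma(i,j)$ be its index after it has crossed $\Delta_j$. Each term thus determines a filling $\sigma$ of $\mu$.

All the maps preserve the multiset of indices. The first column of $\sigma$ has entries $K_1$. Suppose that column $j$ has entries $K_j$. The map $R_j$ then receives $K_j$ and $K_{j+1}$, and in a diagonal entry it must return $K_j$ in the factor $\Delta_j^+$. So column $j+1$ has entries $K_{j+1}$. It follows that $\sigma$ determines the $K_j$, and that $x$ contributes $x^\sigma$.

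For $j\geq2$, after $p_1,\dots,p_i$ have crossed, the factor $F(\Delta_j)$ carries the indices
\begin{equation}\label{state}
\sigma(\kappa_j,j),\dots,\sigma(i+1,j),\ \sigma(i,j-1),\dots,\sigma(1,j-1).
\end{equation}
Hence $\sigma$ also determines all the intermediate vectors. These are nonzero exactly when $\sigma$ is non-attacking.

For such $\sigma$, represent $K_j$ by $\epsilon_{\sigma(\kappa_j,j)}\wedge\dots\wedge\epsilon_{\sigma(1,j)}$. The sign of this choice has no effect on a diagonal entry. Each crossing replaces $\epsilon_{\sigma(i,j)}$ by $\epsilon_{\sigma(i,j-1)}$ in the same position. The wedge product at the end of $R_{j-1}$ then gives exactly the chosen representative of $K_{j-1}$, so no signs arise.

By Property \ref{entry}, \eqref{ratio} and \eqref{state}, the crossing at $u=(i,j)$ contributes $t^{N_u}w_u(\sigma)$, where
\[
N_u=\#\{i'>i:\sigma(i',j)>\sigma(i,j)\}+\#\{i'<i:\sigma(i',j-1)>\sigma(i,j)\}.
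\]
By Property \ref{split}, $\iota$ contributes $t$ to the power $\#\{i<i':\sigma(i,1)<\sigma(i',1)\}$. For $j\ge2$ and $i<i'\le\kappa_j$, exactly one of $\sigma(i,j-1)>\sigma(i',j)$ and $\sigma(i,j-1)<\sigma(i',j)$ holds. The total exponent of $t$ is therefore $c(\sigma)+e$. Comparison with \eqref{HHL} gives
\[
\tr\bigl(x\,F(A)\bigr)=t^e(1-t)^{-\kappa_1}J_\mu(x_1,\dots,x_N;q,t),
\]
and the theorem follows from \eqref{frob}.
\end{proof}

\noindent{\it Example:} For $\mu=(2)$, the eigenvalues found in Section 3 give the familiar expansion $J_2=(1-t)\bigl((1-qt)\,s_2+(q-t)\,s_{11}\bigr)$.

\section{A vanishing rule for Macdonald polynomials}

We denote by $J^{(\alpha)}_\mu=\lim_{t\to1}(1-t)^{-n}J_\mu[X;t^\alpha,t]$ the Jack polynomial.

\begin{theorem}\label{main}
Let $a$ and $b$ be coprime positive integers, and let $\lambda$ and $\mu$ be partitions of $n$. For $0<v<1$,
\begin{equation}\label{loc}
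\langle J_\mu[X;v^a,v^b],s_\lambda\rangle
=(1-v^b)^{\kappa_1}\,v^{-be}\,\tr\bigl(A\mid\Hom_{H_n}(S^\lambda,C_1)\bigr),
\end{equation}
and the space on the right has dimension $\langle S^{a,b}_\mu,s_\lambda\rangle$.

In particular, if $s_\lambda$ does not occur in $S^{a,b}_\mu$, then $q^b-t^a$ divides $\langle J_\mu[X;q,t],s_\lambda\rangle$, and $\langle J_\mu^{(a/b)},s_\lambda\rangle=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{nil}, $A$ preserves $C_1$ and is nilpotent on $I_1/C_1$. As $H_n$ is semisimple, $\tr(A_\lambda)$ is the sum of the traces of $A$ on $\Hom_{H_n}(S^\lambda,C_1)$ and on $\Hom_{H_n}(S^\lambda,I_1/C_1)$. The second trace is zero, so \eqref{loc} follows from Theorem \ref{trace}. The dimension is given by Lemma \ref{sub}.

If this dimension is zero, the polynomial $\langle J_\mu[X;q,t],s_\lambda\rangle$ vanishes at infinitely many points of the irreducible curve $q^b=t^a$. It is then divisible by $q^b-t^a$. Letting $v\to1$ gives the statement on Jack polynomials.
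\end{proof}

The case $(a,b)=(1,k)$ is \eqref{intro}. The Littlewood--Richardson coefficients being governed by Horn's inequalities \cite{Fu}, we have the following consequence.

\begin{corollary}
If $s_\lambda$ occurs in $J_\mu[X;q,q^k]$ or in $J^{(1/k)}_\mu$, then $\lambda$ is the spectrum of a sum of $k$ Hermitian matrices with spectra $\mu^{(1)},\dots,\mu^{(k)}$. In particular, $\lambda_{k(i-1)+1}\le\mu_i$ for all $i$.
\end{corollary}

Here all partitions are padded with zeros to a common length, and the last assertion is Weyl's inequality.

The duality of Jack polynomials \cite[VI.10]{Ma} shows that the coefficient of $P^{(\alpha)}_{\mu'}$ in $s_{\lambda'}$ equals the coefficient of $s_\lambda$ in $P_\mu^{(1/\alpha)}$. Theorem \ref{main} therefore also bounds the supports that are computed for hooks in \cite{AH}.

\begin{corollary}
For any $\lambda$, the Jack polynomial $J^{(b/a)}_{\mu'}$ can occur in the expansion of $s_{\lambda'}$ only if $s_\lambda$ occurs in $S^{a,b}_\mu$.
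\end{corollary}

We finish with three cases in which the rule is exact.

\begin{property}
The coefficient $\langle J_\mu[X;v^a,v^b],s_\lambda\rangle$ is a nonzero polynomial in $v$ whenever $s_\lambda$ occurs in $S^{a,b}_\mu$ and one of the following holds:
\begin{enumerate}
\item[(i)] $a>\kappa_1$;
\item[(ii)] $a=1$ and $\mu$ has one row;
\item[(iii)] $a=1$ and $\lambda=\mu^{(1)}\cup\dots\cup\mu^{(b)}$.
\end{enumerate}
In case {\rm(iii)} the coefficient is positive for $0<v<1$.
\end{property}

\begin{proof}
(i) No two columns of a diagram $D_r$ share a row, so $S^{a,b}_\mu=e_{\mu'}$. Let $v$ be a primitive $a$-th root of unity. Then $q=1$ and $t$ has order $a$. By \cite[VI.4]{Ma}, $J_\mu[X;1,t]=e_{\mu'}\prod_j(t;t)_{\kappa_j}$, and the product is nonzero.

(ii) The constituents of $S^{1,b}_\mu$ have at most $b$ rows. The coefficient of $s_\lambda$ in $J_{(n)}[X;q,q^b]$ is $(q;q)_n\,s_\lambda(1,q,\dots,q^{b-1})$, which is nonzero for such $\lambda$.

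(iii) Let $t=q^b$ with $0<q<1$. We have $e_{\lambda'}=s_\lambda+\sum_{\nu<\lambda}K_{\nu'\lambda'}s_\nu$, while every constituent of $S^{1,b}_\mu$ dominates $\lambda$. Theorem \ref{main} thus gives
\[
\langle J_\mu,s_\lambda\rangle=\langle J_\mu,e_{\lambda'}\rangle
=\bigl\langle J_\mu,\;e_{\lambda'}[X(1+q+\dots+q^{b-1})]\bigr\rangle_{q,t},
\]
where $\langle\ ,\ \rangle_{q,t}$ is Macdonald's scalar product. The second argument is a combination of products of elementary symmetric functions with positive coefficients. It includes $e_{\mu'}$, because $\lambda'_h=\kappa_{b(h-1)+1}+\dots+\kappa_{bh}$. By the Pieri rule \cite[VI.6]{Ma}, each such product pairs nonnegatively with $J_\mu$, and $e_{\mu'}$ pairs positively.
\end{proof}

\noindent{\it Example:} For $\mu=(4,4)$ and $k=2$ we have
\[
S^{1,2}_\mu=s_{44}+s_{431}+s_{422}+s_{3311}+s_{3221}+s_{2222}.
\]
The coefficients of $s_{44}$ and $s_{2222}$ in $J_{44}[X;q,q^2]$ are nonzero. The partition $(3,3,2)$ lies between these two in dominance order, but its coefficient vanishes by Theorem \ref{main}. This can be checked directly. In three variables, $P_{44}(x)=(x_1x_2x_3)^4P_4(x^{-1})$, so the coefficient is a multiple of $s_{211}(1,q)=0$.

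\end{document}
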